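\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{\bf\Large Mean Oscillation Inequalities for Metric-Valued Maps\\
of Bounded Variation with Applications to Multicommodity Flows,
Scalar Majorants, and Weak Type Estimates}
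\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complete geodesic space with a doubling measure and a
$1$-Poincar\'e inequality. We prove that every inequality which bounds a
weighted sum of mean oscillations over balls by the perimeter remains true for
maps of bounded variation from $X$ into an arbitrary metric space. The constant
is multiplied by a factor that is independent of the target, the weights, and
the number of scales. As applications, we obtain a max-flow min-cut theorem with
constant gap for all superpositions of uniform demands on balls, a substitute for
the coarea formula for metric-valued maps, and metric-valued weak type and
Gagliardo--Nirenberg inequalities. The main step shows that an inequality of
this kind for sets forces a Poincar\'e inequality with a weight that decays
exponentially in the load carried by the smaller scales.
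\end{abstract}

\tableofcontents

\section{Introduction}

In this article, $(X,d,\mu)$ is a \emph{geodesic PI space}. This means that
$(X,d)$ is complete and geodesic and has more than one point, that $\mu$ is a
doubling Borel measure, and that there exist $C_P,\tau\in[1,\infty)$ such that
\[
\int_B|u-u_B|\,d\mu\le C_P\,r_B\int_{\tau B}\lip u\,d\mu
\]
for any ball $B$ of radius $r_B$ and any Lipschitz function $u$. The doubling
constant, $C_P$, and $\tau$ are called the \emph{data} of $X$.

The coarea formula reduces many endpoint estimates for real-valued functions of
bounded variation to estimates for sets. No such reduction is available for maps
into a Banach space or a metric space. Some estimates survive nevertheless, among
them the Poincar\'e inequality (Heinonen et al.\ \cite{hkst}) and the embeddings
of $W^{1,1}(\mathbb R^n)$ into Besov spaces (Pe{\l}czy\'nski and Wojciechowski
\cite{pw}). Others do not. The vertical versus horizontal inequality of Naor and
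Young \cite{ny} holds for real-valued and $L^1$-valued functions on the
five-dimensional Heisenberg group, whereas its local form fails for the identity
map of that group.

On graphs, the same issue is known as the \emph{flow-cut gap}. An inequality for
sets says that a system of demands satisfies the cut condition, and the
inequality for all metric-valued maps says that the demands can be routed
simultaneously. The ratio of the two best constants can be logarithmically large,
even for a single uniform demand (Leighton and Rao \cite{lr}; see also
\cite{ar,llr}). It is bounded for uniform demands on graphs with an excluded minor
(Klein et al.\ \cite{kpr}) and, by the recent preprint \cite{oai}, for all demands
on planar graphs. These two results rely on topological restrictions which the
lattice $\mathbb Z^3$ does not satisfy.

An important family of endpoint estimates is expressed through mean oscillations.
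For any metric space $(Y,d_Y)$, any ball or cube $B$, and any Borel map
$f:B\to Y$ with separable range, let
\[
\osc_Bf:=\fint_B\fint_Bd_Y(f(x),f(y))\,d\mu(x)\,d\mu(y).
\]
The model result is due to Cohen, Dahmen, Daubechies, and DeVore
\cite[Theorems 3.1 and 4.1]{cddd}.

\begin{thmA}
Let $\gamma\in(-\infty,-1)\cup(0,\infty)$. There exists a positive constant $C$
such that, for any $u\in W^{1,1}(\mathbb R^n)$ and $\lambda\in(0,\infty)$,
\[
\lambda\sum_{\{Q\ \mathrm{dyadic}:\ \osc_Qu>\lambda\, l(Q)^{1+\gamma}\}}
l(Q)^\gamma|Q|\le C\int_{\mathbb R^n}|\nabla u|\,dx,
\]
where $l(Q)$ is the edge length of $Q$.
\end{thmA}

In its hardest range, the proof first bounds a sum
$\sum_Qa_Q\osc_Q\one_E$, involving arbitrarily many scales, by the perimeter of
$E$ and then integrates over level sets. This leads to the following question:
\emph{does every inequality of this form for sets remain true for maps into an
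arbitrary metric space?} We have not found the question posed in this generality
in the literature, and we know of no answer even for $\mathbb R^n$ with $n\ge3$.
We show that the answer is positive on every geodesic PI space.

Let $\mathbb B$ be the set of all balls of finite radius at most $2\diam X$, each
identified with its center and radius. The perimeter $P(E)$, the class
$\BV(U;Y)$, and the variation measure $|Df|$ are recalled in
Section~\ref{s-main}.

\begin{theorem}\label{t-main}
Let $\nu$ be a $\sigma$-finite Borel measure on $\mathbb B$. The following
statements are equivalent.
\begin{enumerate}
\item[{\rm(i)}] There exists $A_1<\infty$ such that, for any set $E$ of finite
perimeter,
\[
\int_{\mathbb B}\osc_B\one_E\,d\nu(B)\le A_1P(E).
\]
\item[{\rm(ii)}] There exists $A_2<\infty$ such that, for any metric space $Y$
and any $f\in\BV(X;Y)$,
\[
\int_{\mathbb B}\osc_Bf\,d\nu(B)\le A_2|Df|(X).
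\]
\item[{\rm(iii)}] There exist $A_3<\infty$ and a nonnegative Borel function
$(B,x)\mapsto\omega_B(x)$, with each $\omega_B$ bounded and vanishing outside
$B$, such that
\[
\sup_{x\in X}\int_{\mathbb B}\omega_B(x)\,d\nu(B)\le A_3
\qquad\text{and}\qquad
\osc_Bf\le\int_B\omega_B\,d|Df|
\]
for any $B\in\mathbb B$, any metric space $Y$, and any $f\in\BV(B;Y)$.
\end{enumerate}
The best constants satisfy $A_1\le A_2\le A_3\le CA_1$, where $C$ depends only
on the data of $X$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] If the function $\int_{\mathbb B}r_B\,\mu(B)^{-1}\one_B\,d\nu(B)$ is
bounded, then Theorem~\ref{t-main}(ii) follows by integrating the metric-valued
Poincar\'e inequality. Condition (i) does not imply this boundedness. For
example, when $n\ge2$, Hardy's inequality shows that the balls
$B(0,2^{-k})\subset\mathbb R^n$, $k\in\mathbb N$, with weights $2^{-k(n-1)}$
satisfy (i), while the above function grows like $\log(1/|x|)$ near the origin.
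\item[(ii)] The uniform distribution on $B\times B$ in the definition of
$\osc_B$ cannot be replaced by an arbitrary distribution of pairs. The Heisenberg
group is a geodesic PI space, and the pairs on vertical lines considered in
\cite{ny} give a counterexample.
\end{enumerate}
\end{remark}

To prove Theorem~\ref{t-main}, we let the small balls use the available capacity
first. If $w(x,t)$ denotes the load placed at $x$ by the balls of radius at most
$t$, then a ball of radius $t$ is allowed to use only the fraction
$e^{-\eps w(x,t)}$ of the capacity at $x$. These allowances have a bounded
weighted sum over all scales. Exponential penalties of this kind are familiar
from multicommodity flow algorithms (see Shahrokhi and Matula \cite{sm}).

The difficulty is to show that the reduced capacity still supports a Poincar\'e
inequality, although it has no positive lower bound
(Proposition~\ref{p-weight}). For this, we replace a given function by an almost
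minimizer of the weighted variation. Its variation on a small ball is controlled
by its oscillation there, so hypothesis (i) can be applied to the variation that
is lost through the weight. The passage to almost minimizers is in the spirit of
David and Semmes \cite{ds} and Young \cite{young}.

Theorem~\ref{t-main} has the following three applications.

\textbf{(I) A max-flow min-cut theorem.}
Let $\mu_B:=\mu(B)^{-1}\mu|_B$. A \emph{plan for $B$} is a Borel probability
measure on $C([0,1];\overline B)$, concentrated on rectifiable curves, under
which the pair of endpoints has law $\mu_B\otimes\mu_B$.

\begin{theorem}\label{t-flow}
Let $\{B_i\}_i\subset\mathbb B$ and $\{a_i\}_i\subset[0,\infty)$ be countable
families such that $\sum_ia_i\osc_{B_i}\one_E\le P(E)$ for any set $E$ of finite
perimeter. Then there exist plans $\Pi_i$ for $B_i$ such that, for any Borel
function $\rho:X\to[0,\infty]$,
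\[
\sum_ia_i\int\int_\zeta\rho\,ds\,d\Pi_i(\zeta)\le C\int_X\rho\,d\mu,
\]
where $C$ depends only on the data of $X$.
\end{theorem}

Thus the cut condition is sufficient, up to a constant, for routing any
superposition of uniform demands on balls. Moreover, each demand is routed inside
its own closed ball. For a single pair of points, curve measures were obtained
from the $1$-Poincar\'e inequality by F\"assler and Orponen \cite{fo} and by
Durand-Cartagena et al.\ \cite{deks}.

\textbf{(II) Scalar majorants.}
The coarea formula represents the oscillations of a real-valued function as
averages of the oscillations of its level sets. For a metric-valued map, one
random real-valued function can play this role on all balls at once. Fix
$B_0\in\mathbb B$ and let
\[
\mathcal K:=\{u\in L^1_{\rm loc}(X):\ |Du|(X)\le1,\ u_{B_0}=0\}.
\]

\begin{theorem}\label{t-maj}
For any metric space $Y$ and any $f\in\BV(X;Y)$, there exists a Borel probability
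measure $\pi$ on $\mathcal K$ such that, for every $B\in\mathbb B$,
\[
\osc_Bf\le C\,|Df|(X)\int_{\mathcal K}\osc_Bu\,d\pi(u),
\]
where $C$ depends only on the data of $X$.
\end{theorem}

\textbf{(III) Weak type and Gagliardo--Nirenberg inequalities.}
For each $k\in\mathbb Z$ with $2^k\le\frac14\diam X$, fix a maximal
$2^{k-2}$-separated subset of $X$, and let $\cN_k$ consist of the balls of radius
$2^k$ centered at its points. For other $k$, let $\cN_k:=\emptyset$. Write
$\cN:=\bigcup_k\cN_k$, and denote the center and the radius of $W\in\cN$ by $z_W$
and $r_W$.

\begin{theorem}\label{t-weak}
Let $\gamma\in(-\infty,-1)\cup(0,\infty)$. There exists a positive constant $C$,
depending only on $\gamma$ and the data of $X$, such that, for any metric space
$Y$, any $f\in\BV(X;Y)$, and any $\lambda\in(0,\infty)$,
\[
\lambda\sum_{\{W\in\cN:\ \osc_Wf>\lambda r_W^{1+\gamma}\}}r_W^\gamma\,\mu(W)
\le C|Df|(X).
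\]
\end{theorem}

For real-valued functions, related estimates in the same range of $\gamma$ were
proved by Brezis et al.\ \cite{bsvy} on $\mathbb R^n$, and by Dai et al.\
\cite{dai} and Hyt\"onen et al.\ \cite{hyyz} on PI spaces. The point of
Theorem~\ref{t-weak} is that the target is arbitrary. It implies a critical
Gagliardo--Nirenberg inequality (Corollary~\ref{c-gn}).

The article is arranged as follows. Section~\ref{s-main} contains the proof of
Theorem~\ref{t-main}. Theorems~\ref{t-flow}, \ref{t-maj}, and \ref{t-weak} are
proved in Sections~\ref{s-flow}, \ref{s-maj}, and \ref{s-weak}, respectively. In
Section~\ref{s-ex}, we list some spaces to which the results apply and treat
nonlocal functionals with regular kernels.

Finally, we fix some notation. Balls are open, and $aB$ is the ball with the same
center as $B$ and $a$ times its radius. We write $u_B:=\fint_Bu\,d\mu$,
$\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, and
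\[
\Sigma(W):=\mu(W)/r_W\qquad(W\in\cN).
\]
The symbol $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the data of
$X$ (in Section~\ref{s-weak}, also on the exponents), and $a\sim b$ means
$a\lesssim b\lesssim a$. We set $e^{-\infty}:=0$.

\section{Proof of Theorem \ref{t-main} (From Sets to Metric-Valued Maps)}
\label{s-main}

We begin with the definitions. For an open set $U\subset X$ and a real-valued
$u\in L^1_{\rm loc}(U)$, let $|Du|(U)$ be the infimum of
$\liminf_j\int_U\lip u_j\,d\mu$ over all sequences of locally Lipschitz functions
converging to $u$ in $L^1_{\rm loc}(U)$. Let $P(E,U):=|D\one_E|(U)$ and
$P(E):=P(E,X)$.

The next lemma collects known facts. See Miranda \cite{mir} for (i) and (iv), and
Haj{\l}asz and Koskela \cite[Section 9]{hk} for (iii), which passes to BV
functions by approximation. Part (ii) follows from the Leibniz rule for Lipschitz
functions and the weak$^*$ convergence of optimal approximating sequences
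\cite[Section 3]{hkll}.

\begin{lemma}\label{l-bv}
\begin{enumerate}
\item[{\rm(i)}] The functional $u\mapsto|Du|(U)$ is lower semicontinuous on
$L^1_{\rm loc}(U)$, and $|Du|(U)=\int_{\mathbb R}P(\{u>s\},U)\,ds$. If $u$ has
locally finite variation in $U$, then $|Du|$ extends to a Radon measure on $U$.
\item[{\rm(ii)}] If $u$ has locally finite variation and $\eta\ge0$ is Lipschitz,
then $|D(\eta u)|\le\eta|Du|+|u|(\lip\eta)\mu$.
\item[{\rm(iii)}] There exists $\kappa>1$, depending only on the data, such that,
if $B\in\mathbb B$ and $|Du|(B)<\infty$, then $u\in L^1(B)$ and
\[
\Big(\fint_B|u-u_B|^\kappa\,d\mu\Big)^{1/\kappa}
\lesssim r_B\frac{|Du|(B)}{\mu(B)}.
\]
\item[{\rm(iv)}] The set $\mathcal K$ is compact in $L^1_{\rm loc}(X)$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $U\subset X$ be open and $Y$ a metric space. A Borel map $f:U\to Y$ with
separable range belongs to $\BV(U;Y)$ if the functions
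$f^y:=d_Y(f(\cdot),y)$, $y\in Y$, are locally integrable and there exists a finite
measure on $U$ which dominates every $|Df^y|$. The least such measure is denoted
by $|Df|$.
\end{definition}

This is the definition of Ambrosio \cite{amb}, tested only with distance
functions. Testing with all $1$-Lipschitz functions can only increase $|Df|$, so
our estimates also hold for that definition. For $Y=\mathbb R$, one recovers the
usual variation by letting $y\to-\infty$.

For real-valued $u$ and any $m\in\mathbb R$, we repeatedly use
\begin{equation}\label{e-osc}
\fint_B|u-u_B|\,d\mu\le\osc_Bu\le2\fint_B|u-m|\,d\mu,
\qquad
\osc_Bu=\int_{\mathbb R}\osc_B\one_{\{u>s\}}\,ds.
\end{equation}

For $B=B(x_B,r_B)\in\mathbb B$, define $\delta_B(x):=r_B-d(x,x_B)$ and
\[
\cW(B):=\{W\in\cN:\ 8r_W\le\delta_B(z_W)\le32r_W\}.
\]
The following lemma is a form of the standard Whitney chain argument (compare
\cite{jer,hk}). It lets us replace arbitrary balls by balls in $\cN$, with room to
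spare for dilations.

\begin{lemma}\label{l-whit}
Let $B\in\mathbb B$ and $\delta:=\delta_B$.
\begin{enumerate}
\item[{\rm(i)}] For any $x\in B$, there exists $W(x)\in\cW(B)$ containing
$B(x,\delta(x)/32)$.
\item[{\rm(ii)}] If $W\in\cW(B)$, then $4r_W<\delta<36r_W$ on $4W$. The balls
$4W$, $W\in\cW(B)$, lie in $B$ and have bounded overlap.
\item[{\rm(iii)}] For any Borel map $f:B\to Y$ with separable range,
\[
\mu(B)\osc_Bf\lesssim\sum_{W\in\cW(B)}\mu(W)\osc_Wf.
\]
\item[{\rm(iv)}] For any real-valued $u\in L^1(B)$ of locally finite variation,
\[
\sum_{W\in\cW(B)}\mu(W)\osc_{4W}u\lesssim\mu(B)\osc_Bu
\lesssim\sum_{W\in\cW(B)}r_W|Du|(4W)\lesssim\int_B\delta\,d|Du|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $r=2^k$ with $12r<\delta(x)\le24r$. Then $r\le\frac14\diam X$,
and there exists $W\in\cN_k$ with $d(x,z_W)<r/4$. This ball belongs to $\cW(B)$
and contains $B(x,3r/4)$.

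The bounds in (ii) hold because $\delta$ is $1$-Lipschitz. They show that only
boundedly many radii occur at a given point, and the doubling property bounds the
overlap for each radius.

To prove (iii), write $\Delta(U,U'):=\fint_U\fint_{U'}d_Y(f(x),f(y))$ and note
that $\Delta$ satisfies the triangle inequality. Let $U(x):=B(x,\delta(x)/100)$.
Fix $x\in B$ and set $x_0:=x$. Until $x_B$ is reached, let $x_{m+1}$ be the point
on a geodesic from $x_m$ to $x_B$ at distance
$\min\{\delta(x_m)/100,\,d(x_m,x_B)\}$ from $x_m$. Then
\[
\delta(x_{m+1})=\delta(x_m)+d(x_m,x_{m+1}),
\]
so $\delta(x_m)$ grows by the factor $1.01$ at each step except possibly the
last. Both $U(x_m)$ and $U(x_{m+1})$ lie in $W(x_m)$ and have measure comparable
to that of $W(x_m)$. Hence
$\Delta(U(x_m),U(x_{m+1}))\lesssim\osc_{W(x_m)}f$.

If $W(x_m)=W$, then $7r_W<\delta(x_m)<33r_W$. This can happen for only boundedly
many $m$, and it forces $x\in34W$ because $d(x,x_m)\le\delta(x_m)$. Summing along
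the chain, we obtain
\begin{align*}
&\fint_{U(x_B)}d_Y(f(x),f(y))\,d\mu(y)\\
&\quad\lesssim\sum_{W\in\cW(B)}\Big[\one_W(x)\fint_Wd_Y(f(x),f(y))\,d\mu(y)
+\one_{34W}(x)\osc_Wf\Big].
\end{align*}
Integrating over $x\in B$ and using $\osc_Bf\le2\Delta(B,U(x_B))$ gives (iii).

The first inequality in (iv) follows from \eqref{e-osc} with $m:=u_B$ and from
(ii). The second follows from (iii) and Lemma~\ref{l-bv}(iii), and the third
follows from (ii).
\end{proof}

We now turn to the discrete form of the hypothesis. For $W\in\cN$, let
\[
\phi_W(x):=\min\big\{1,\ (7-2d(x,z_W)/r_W)_+\big\}.
\]
This function equals $1$ on $3W$, has compact support in $4W$, and is
$(2/r_W)$-Lipschitz.

\begin{definition}
A sequence $\{c_W\}_{W\in\cN}$ in $[0,\infty]$ is \emph{admissible} if, for any
set $E$ of finite perimeter,
\[
\sum_{W\in\cN}c_W\Sigma(W)\osc_{4W}\one_E\le P(E).
\]
\end{definition}

\begin{lemma}\label{l-adm}
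Let $\{c_W\}_{W\in\cN}$ be admissible.
\begin{enumerate}
\item[{\rm(i)}] For any $W\in\cN$, $c_W\lesssim1$.
\item[{\rm(ii)}] For any $V\in\cN$ and any real-valued $v$ with
$|Dv|(4V)<\infty$,
\[
\sum_{\{W\in\cN:\ 4W\subset V\}}c_W\Sigma(W)\osc_{4W}v\lesssim|Dv|(4V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e-osc} and the coarea formula, any $u$ with $|Du|(X)<\infty$ satisfies
\begin{equation}\label{e-scalar}
\sum_{W\in\cN}c_W\Sigma(W)\osc_{4W}u\le|Du|(X).
\end{equation}
For (i), take $u:=(r_W/2-d(\cdot,z_W))_+$, so that $|Du|(X)\le\mu(W)$. Since
$r_W\le\frac14\diam X$ and $X$ is geodesic, there is a point $y$ with
$d(y,z_W)=r_W$. We have $u\ge r_W/4$ on $B(z_W,r_W/4)$ and $u=0$ on
$B(y,r_W/2)$. Thus $\osc_{4W}u\gtrsim r_W$, and \eqref{e-scalar} gives (i).

For (ii), take $u:=\phi_V(v-v_{4V})$, extended by zero. It differs from $v$ by a
constant on $V$. By (ii) and (iii) of Lemma~\ref{l-bv},
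\[
|Du|(X)\le|Dv|(4V)+\frac2{r_V}\int_{4V}|v-v_{4V}|\,d\mu\lesssim|Dv|(4V).
\]
Now (ii) follows from \eqref{e-scalar}.
\end{proof}

Given an admissible sequence, define its \emph{load} by
\[
h_k:=\sum_{W\in\cN_k}c_W\phi_W,\qquad
w(x,t):=\sum_{\{k:\ 2^k\le t\}}h_k(x)\in[0,\infty].
\]
By Lemma~\ref{l-adm}(i) and the doubling property, there exists $C_0\ge1$,
depending only on the data, such that
\begin{equation}\label{e-h}
0\le h_k\le C_0\qquad\text{and}\qquad h_k\text{ is }C_02^{-k}\text{-Lipschitz}.
\end{equation}
The same bounds hold if some of the $c_W$ are replaced by zero. We always take
$\eps>0$ so small that $e^{\eps C_0}\le\sqrt2$. For $0<s\le t$, at most
$1+\log_2(t/s)$ integers $k$ satisfy $s\le2^k\le t$, and hence
\begin{equation}\label{e-compare}
e^{-\eps w(x,s)}\le(2t/s)^{1/2}\,e^{-\eps w(x,t)}.
\end{equation}
The following weighted Poincar\'e inequality is the core of the article.

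\begin{proposition}\label{p-weight}
There exists $\eps>0$, depending only on the data of $X$, such that, for any
admissible sequence, any $B\in\mathbb B$, and any real-valued $u$ with
$|Du|(B)<\infty$,
\[
\mu(B)\osc_Bu\lesssim r_B\int_Be^{-\eps w(x,r_B)}\,d|Du|(x).
\]
\end{proposition}

\begin{proof}
Admissibility is preserved when some terms are replaced by zero. By dominated
convergence, we may therefore assume that only finitely many $c_W$ are nonzero.
The implicit constants in Steps 1--3 do not depend on $\eps$.

Write $\delta:=\delta_B$, and call $W\in\cN$ \emph{deep} if
$\delta(z_W)\ge128r_W$. Define
\[
g_k:=\sum_{\{W\in\cN_k:\ W\text{ deep}\}}c_W\phi_W,\qquad
g:=\sum_kg_k,\qquad g_{<k}:=\sum_{j<k}g_j,\qquad g_{\ge k}:=g-g_{<k}.
\]
Then $g$ is bounded and continuous, and each $g_k$ satisfies \eqref{e-h}.

\emph{Step 1: An almost minimizer.}
For $v\in L^1(B)$, let
\[
\mathcal E(v):=\int_0^\infty
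|Dv|\big(\{x\in B:\ \delta(x)e^{-\eps g(x)}>s\}\big)\,ds.
\]
The sets in this formula are open, so $\mathcal E$ is lower semicontinuous on
$L^1(B)$ by Lemma~\ref{l-bv}(i) and Fatou's lemma. If $\mathcal E(v)<\infty$,
then $v$ has locally finite variation in $B$ and
$\mathcal E(v)=\int_B\delta e^{-\eps g}\,d|Dv|$.

Since $\mathcal E(u)<\infty$, Ekeland's variational principle \cite{eke} on the
complete space $L^1(B)$ provides $v\in L^1(B)$ such that
\begin{equation}\label{e-ek1}
\mathcal E(v)+\|v-u\|_{L^1(B)}\le\mathcal E(u)
\end{equation}
and, for every $v'\in L^1(B)$,
\begin{equation}\label{e-ek2}
\mathcal E(v)\le\mathcal E(v')+\|v'-v\|_{L^1(B)}.
\end{equation}

\emph{Step 2: A Caccioppoli inequality.}
We claim that, for any deep $W\in\cN_k$,
\begin{equation}\label{e-cacc}
\int_B\phi_W\,\delta\,e^{-\eps g_{<k}}\,d|Dv|
\lesssim\delta(z_W)\,\Sigma(W)\osc_{4W}v.
\end{equation}
Write $z:=z_W$, $r:=r_W=2^k$, and $m:=v_{4W}$, and let
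$v':=m+(1-\phi_W)(v-m)$. By Lemma~\ref{l-bv}(ii),
\[
|Dv'|\le(1-\phi_W)|Dv|+\frac2r|v-m|\one_{4W}\,\mu.
\]
Inserting $v'$ in \eqref{e-ek2} and cancelling the finite quantity
$\mathcal E(v)$, we find that
\begin{equation}\label{e-cacc0}
\int_B\phi_W\,\delta\,e^{-\eps g}\,d|Dv|
\le\int_{4W}\Big(\frac2r\,\delta\,e^{-\eps g}+1\Big)|v-m|\,d\mu.
\end{equation}

Let $\theta:=e^{-\eps g_{\ge k}(z)}$. On $4W$, we have $\delta\sim\delta(z)$ and,
by \eqref{e-h},
\[
|g_{\ge k}-g_{\ge k}(z)|\le\sum_{j\ge k}C_02^{-j}\cdot4r=8C_0.
\]
Hence $e^{-\eps g}\sim\theta e^{-\eps g_{<k}}\le\theta$ on $4W$.

We also need a lower bound for $\theta$. If a deep ball $W'$ satisfies
$\phi_{W'}(z)>0$, then $128r_{W'}\le\delta(z)+4r_{W'}$, and so
$r_{W'}\le\delta(z)$. Therefore
$g_{\ge k}(z)\le C_0[1+\log_2(\delta(z)/r)]$, which gives
\[
\theta\ge\big(2\delta(z)/r\big)^{-1/2}\ge r/\delta(z).
\]
Consequently, the factor in parentheses in \eqref{e-cacc0} is
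$\lesssim\theta\delta(z)/r$. Dividing \eqref{e-cacc0} by $\theta$ and using
\eqref{e-osc}, we obtain \eqref{e-cacc}.

\emph{Step 3: Removing the weight.}
Since only finitely many $g_k$ are nonzero,
\[
1-e^{-\eps g}=\sum_ke^{-\eps g_{<k}}\big(1-e^{-\eps g_k}\big)
\le\eps\sum_kg_k\,e^{-\eps g_{<k}}.
\]
We multiply by $\delta$, integrate against $|Dv|$, and apply \eqref{e-cacc}. This
yields
\begin{equation}\label{e-loss}
\int_B\delta\,d|Dv|-\mathcal E(v)
\lesssim\eps\sum_{W\text{ deep}}c_W\,\delta(z_W)\,\Sigma(W)\osc_{4W}v.
\end{equation}
The left-hand side is finite because $g$ is bounded.

If $W$ is deep, then $4W\subset B(z_W,\delta(z_W)/32)$. By (i) and (ii) of
Lemma~\ref{l-whit}, there exists $V\in\cW(B)$ with $4W\subset V$ and
$\delta(z_W)\le36r_V$. Group the deep balls according to $V$. By
Lemmas~\ref{l-adm}(ii) and \ref{l-whit}(iv), the sum in \eqref{e-loss} is
\[
\lesssim\sum_{V\in\cW(B)}r_V|Dv|(4V)\lesssim\int_B\delta\,d|Dv|.
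\]
Thus there exists $C_1$, depending only on the data, such that
\[
\int_B\delta\,d|Dv|\le\mathcal E(v)+C_1\eps\int_B\delta\,d|Dv|.
\]
We now fix $\eps$ with $C_1\eps\le\frac12$ and conclude that
$\int_B\delta\,d|Dv|\le2\mathcal E(v)$.

\emph{Step 4: Conclusion.}
By Step 3, Lemma~\ref{l-whit}(iv), and \eqref{e-ek1},
\[
\mu(B)\osc_Bu\le2\|u-v\|_{L^1(B)}+\mu(B)\osc_Bv
\lesssim\|u-v\|_{L^1(B)}+\mathcal E(v)\le\mathcal E(u).
\]
It remains to compare $g$ with $w$. Let $x\in B$. Any $W$ with $\phi_W(x)>0$ and
$r_W\le\delta(x)/132$ is deep, and so $g(x)\ge w(x,\delta(x)/132)$. By
\eqref{e-compare} and $\delta(x)\le r_B$,
\[
\delta(x)e^{-\eps g(x)}
\le\delta(x)\Big(\frac{264\,r_B}{\delta(x)}\Big)^{1/2}e^{-\eps w(x,r_B)}
\le17\,r_B\,e^{-\eps w(x,r_B)}.
\]
Integrating this against $|Du|$ bounds $\mathcal E(u)$ as required.
\end{proof}

From now on, $\eps$ is the number in Proposition~\ref{p-weight}. We pass to
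metric-valued maps by the telescoping argument of \cite{hkst}. It tolerates the
weight because the exponent $\frac12$ in \eqref{e-compare} is less than $1$.

\begin{lemma}\label{l-metric}
For any admissible sequence, any $W\in\cN$, any metric space $Y$, and any
$f\in\BV(3W;Y)$,
\[
\mu(W)\osc_Wf\lesssim r_W\int_{3W}e^{-\eps w(x,r_W)}\,d|Df|(x).
\]
\end{lemma}

\begin{proof}
Let $r:=r_W$ and let $\sigma$ be the measure $e^{-\eps w(\cdot,r)}|Df|$. For
$x\in W$ and $j\ge0$, let $B_j(x):=B(x,2^{1-j}r)$, so that
$W\subset B_0(x)\subset3W$. Choose a countable dense subset $\{y_i\}_i$ of the
range of $f$. Almost every $x\in W$ is a Lebesgue point of all the functions
$f^{y_i}$. For such $x$, Proposition~\ref{p-weight}, \eqref{e-compare}, and
$|Df^{y_i}|\le|Df|$ give
\[
\big|f^{y_i}(x)-(f^{y_i})_W\big|
\lesssim\sum_{j\ge0}\osc_{B_j(x)}f^{y_i}
\lesssim r\sum_{j\ge0}2^{-j/2}\,\frac{\sigma(B_j(x))}{\mu(B_j(x))}=:G(x).
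\]
The function $G$ does not depend on $i$. Hence, for almost all $x,x'\in W$,
\[
d_Y(f(x),f(x'))=\sup_i|f^{y_i}(x)-f^{y_i}(x')|\lesssim G(x)+G(x').
\]
By the doubling property,
$\int_W\one_{B_j(x)}(y)\,\mu(B_j(x))^{-1}\,d\mu(x)\lesssim1$ for all $y$ and $j$.
Tonelli's theorem now gives $\int_WG\,d\mu\lesssim r\,\sigma(3W)$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Tonelli's theorem shows that (iii) implies (ii) with $A_2\le A_3$. Taking
$f:=\one_E$ shows that (ii) implies (i) with $A_1\le A_2$.

It remains to prove that (i) implies (iii). By homogeneity in $\nu$, we may assume
that (i) holds with $A_1=1$. For $W\in\cN$, let
\[
a_W:=\int_{\{B\in\mathbb B:\ W\in\cW(B)\}}\frac{d\nu(B)}{\mu(B)}.
\]
By Lemma~\ref{l-whit}(iv), there exists $C_2$, depending only on the data, such
that, for any set $E$ of finite perimeter,
\[
\sum_{W\in\cN}a_W\,\mu(W)\osc_{4W}\one_E
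\le C_2\int_{\mathbb B}\osc_B\one_E\,d\nu(B)\le C_2P(E).
\]
Hence $c_W:=a_Wr_W/C_2$ is admissible. Let $w$ be its load and define
\[
\omega_B(x):=\frac{C_3}{\mu(B)}\sum_{W\in\cW(B)}
r_W\,e^{-\eps w(x,r_W)}\one_{3W}(x).
\]
By Lemma~\ref{l-whit}(ii), $\omega_B$ is bounded and vanishes outside $B$. By
Lemmas~\ref{l-whit}(iii) and \ref{l-metric}, we can choose $C_3$, depending only
on the data, such that $\osc_Bf\le\int_B\omega_B\,d|Df|$ for all
$f\in\BV(B;Y)$.

Finally, fix $x\in X$. Since $\one_{3W}\le\phi_W$,
\[
\int_{\mathbb B}\omega_B(x)\,d\nu(B)
=C_3\sum_{W\in\cN}a_Wr_W\,e^{-\eps w(x,r_W)}\one_{3W}(x)
\le C_2C_3\sum_kh_k(x)\,e^{-\eps w(x,2^k)}.
\]
The inequality $s\le e^s-1$ and the identity $w(x,2^k)=w(x,2^{k-1})+h_k(x)$ give
\[
\eps\,h_k(x)\,e^{-\eps w(x,2^k)}\le e^{-\eps w(x,2^{k-1})}-e^{-\eps w(x,2^k)}.
\]
The right-hand sides telescope to a sum of at most $1$. Thus (iii) holds with
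$A_3:=C_2C_3/\eps$.
\end{proof}

\section{Proof of Theorem \ref{t-flow} (Max-Flow Min-Cut Theorem)}\label{s-flow}

Theorem~\ref{t-main}(iii) divides the capacity among the balls, so each ball can
now be routed separately. For a plan $\Pi$, define its \emph{traffic} $T_\Pi$ to
be the measure given by
$\int\rho\,dT_\Pi:=\int\int_\zeta\rho\,ds\,d\Pi(\zeta)$. The next lemma is a
continuous form of the linear programming duality between flows and metrics (see
\cite{lr,llr} for graphs and \cite{deks} for a related argument on PI spaces).

\begin{lemma}\label{l-dual}
Let $B\in\mathbb B$ and let $\omega\ge0$ be a bounded Borel function vanishing
outside $B$. Assume that $\osc_Bf\le\int_B\omega\,d|Df|$ for any metric space $Y$
and any $f\in\BV(B;Y)$. Then there exists a plan $\Pi$ for $B$ with
$T_\Pi\le\omega\mu$.
\end{lemma}

\begin{proof}
The set $\overline B$ is compact because $X$ is complete and doubling. Let
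$\mathcal T$ be the set of all finite measures $\sigma$ on $\overline B$ such that
$\sigma\ge T_\Pi$ for some plan $\Pi$ for $B$. This set is convex. It is nonempty,
since any two points of $B$ can be joined by two geodesics through the center.

We first show that $\mathcal T$ is weak$^*$ closed. By the Krein--\v Smulian
theorem, it suffices to consider a bounded sequence $\sigma_m\to\sigma$ with
$\sigma_m\ge T_{\Pi_m}$. We may assume that each $\Pi_m$ is carried by curves of
constant speed. Their mean lengths are bounded by
$\sup_m\sigma_m(\overline B)$. By Chebyshev's inequality and the
Arzel\`a--Ascoli theorem, $\{\Pi_m\}_m$ is tight. Let $\Pi$ be a weak limit of a
subsequence. Its endpoints have law $\mu_B\otimes\mu_B$.

For any positive $\rho\in C(\overline B)$, the functional
$\zeta\mapsto\int_\zeta\rho\,ds$, taken to be infinite on nonrectifiable curves,
is lower semicontinuous. Hence $\Pi$ is a plan and
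$\int\rho\,dT_\Pi\le\int\rho\,d\sigma$ for all such $\rho$. Thus
$\sigma\in\mathcal T$.

Suppose that $\omega\mu\notin\mathcal T$. By the Hahn--Banach theorem, there
exists $\rho\in C(\overline B)$ such that
\begin{equation}\label{e-sep}
\int_B\rho\,\omega\,d\mu<\inf_{\sigma\in\mathcal T}\int\rho\,d\sigma.
\end{equation}
Since $\mathcal T$ is stable under adding nonnegative measures, $\rho\ge0$.
Adding a small constant to $\rho$ preserves \eqref{e-sep}, so we may assume that
$\rho>0$.

For $x,y\in B$, let $d_\rho(x,y)$ be the infimum of $\int_\zeta\rho\,ds$ over all
rectifiable curves in $\overline B$ from $x$ to $y$. This is a bounded metric on
$B$. Let $f:B\to(B,d_\rho)$ be the identity map. Short geodesics issuing from a
point of $B$ stay in $B$. Hence $f$ is continuous, and each $f^y$ is locally
Lipschitz with $\lip f^y\le\rho$. It follows that $|Df|\le\rho\mu$, and the
assumption gives $\osc_Bf\le\int_B\rho\,\omega\,d\mu$.

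On the other hand, let $\eta>0$. By the Jankov--von Neumann selection theorem, we
can choose curves $\zeta_{x,y}$ from $x$ to $y$, measurably in $(x,y)$, with
$\int_{\zeta_{x,y}}\rho\,ds\le d_\rho(x,y)+\eta$. The image of
$\mu_B\otimes\mu_B$ under this selection is a plan $\Pi$ with
\[
\int\rho\,dT_\Pi\le\osc_Bf+\eta\le\int_B\rho\,\omega\,d\mu+\eta.
\]
For small $\eta$, this contradicts \eqref{e-sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flow}]
Apply Theorem~\ref{t-main} to the measure $\nu$ which gives mass $a_i$ to $B_i$.
This provides functions $\omega_{B_i}$ with $\sum_ia_i\omega_{B_i}\le C$. By
Lemma~\ref{l-dual}, there exist plans $\Pi_i$ for $B_i$ with
$T_{\Pi_i}\le\omega_{B_i}\mu$. Therefore $\sum_ia_iT_{\Pi_i}\le C\mu$, which is
the assertion.
\end{proof}

\section{Proof of Theorem \ref{t-maj} (Scalar Majorants)}\label{s-maj}

This theorem is the dual form of the estimate $A_2\le CA_1$.

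\begin{proof}[Proof of Theorem \ref{t-maj}]
Let $M:=C|Df|(X)$, with $C$ as in Theorem~\ref{t-main}. By
Lemma~\ref{l-bv}(iv), the set of Borel probability measures on $\mathcal K$ is
weak$^*$ compact. For each $B\in\mathbb B$, the function $u\mapsto\osc_Bu$ is
continuous on $\mathcal K$, so the required inequality for $B$ defines a closed
set of measures. It therefore suffices to find $\pi$ for any finitely many balls
$B_1,\dots,B_m$.

Let $\mathcal C$ be the set of all $b\in\mathbb R^m$ for which some $\pi$
satisfies $b_i\le M\int_{\mathcal K}\osc_{B_i}u\,d\pi(u)$ for every $i$. This set
is closed and convex, and it is stable under decreasing the coordinates. If
$(\osc_{B_i}f)_{i=1}^m\notin\mathcal C$, then separation provides
$a_1,\dots,a_m\ge0$ such that
\[
\sum_{i=1}^ma_i\osc_{B_i}f>MA,\qquad\text{where}\quad
A:=\sup_{u\in\mathcal K}\sum_{i=1}^ma_i\osc_{B_i}u.
\]
The measure which gives mass $a_i$ to $B_i$ satisfies Theorem~\ref{t-main}(i)
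with constant $A$. By Theorem~\ref{t-main}(ii), the left-hand side is at most
$CA|Df|(X)=MA$, a contradiction.
\end{proof}

\section{Weak Type and Gagliardo--Nirenberg Inequalities}\label{s-weak}

A weak type estimate is not linear in the oscillations, so
Theorem~\ref{t-main} does not apply to it directly. The next lemma reduces it to
a linear inequality for sets. Its proof adapts to balls the good cube selection of
Cohen et al.\ \cite{cddd}, a weighted form of which was given by Li et al.\
\cite{lyyzz}.

We use the following elementary covering fact. Any finite family of balls has a
disjoint subfamily such that each ball $W$ of the family lies in $3V$ for some
selected $V$ with $r_V\ge r_W$. We call it a \emph{Vitali subfamily}.

\begin{lemma}\label{l-good}
Let $\gamma\in(-\infty,-1)\cup(0,\infty)$. Any finite $\mathcal S\subset\cN$ has a
subfamily $\mathcal G$ such that
\begin{equation}\label{e-good1}
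\sum_{W\in\mathcal S}r_W^\gamma\mu(W)\lesssim\sum_{V\in\mathcal G}r_V^\gamma\mu(V)
\end{equation}
and, for any set $E$ of finite perimeter,
\begin{equation}\label{e-good2}
\sum_{W\in\mathcal G}\Sigma(W)\osc_W\one_E\lesssim P(E).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case 1: $\gamma>0$.} Let $\mathcal G$ be a Vitali subfamily of
$\mathcal S$. Each $\cN_k$ has bounded overlap. Hence, for any $V\in\mathcal G$,
\[
\sum_{\{W\in\mathcal S:\ W\subset3V,\ r_W\le r_V\}}r_W^\gamma\mu(W)
\lesssim\sum_{2^k\le r_V}2^{k\gamma}\mu(3V)\lesssim r_V^\gamma\mu(V).
\]
This gives \eqref{e-good1}. Estimate \eqref{e-good2} follows from
Lemma~\ref{l-bv}(iii) and disjointness.

\emph{Case 2: $\gamma<-1$.} We examine the balls of $\mathcal S$ in order of
increasing radius, and we put $W$ into $\mathcal G$ if and only if
\begin{equation}\label{e-rule}
\sum_{\{V\in\mathcal G:\ V\subset3W,\ r_V<r_W\}}\Sigma(V)\le\Sigma(W).
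\end{equation}
If $W\in\mathcal S\setminus\mathcal G$, then \eqref{e-rule} fails, and so
\[
r_W^\gamma\mu(W)=r_W^{\gamma+1}\Sigma(W)
\le\sum_{\{V\in\mathcal G:\ V\subset3W,\ r_V<r_W\}}
\Big(\frac{r_W}{r_V}\Big)^{\gamma+1}r_V^\gamma\mu(V).
\]
A given $V$ lies in $3W$ for only boundedly many $W$ of each radius. Since
$\gamma+1<0$, summing over $W$ proves \eqref{e-good1}.

To prove \eqref{e-good2}, note first that \eqref{e-rule} and the doubling
property imply, for any $V\in\mathcal G$,
\begin{equation}\label{e-pack}
\sum_{\{W\in\mathcal G:\ W\subset3V,\ r_W\le r_V\}}\Sigma(W)\lesssim\Sigma(V).
\end{equation}
Fix $E$. For $m\ge0$, let
\[
\mathcal G_m:=\{W\in\mathcal G:\ 2^{-m-1}<\osc_W\one_E\le2^{-m}\},
\]
and let $\mathcal V_m$ be a Vitali subfamily of $\mathcal G_m$. If $E$ has
density $\alpha$ in a ball $V$, then $\osc_V\one_E=2\alpha(1-\alpha)$ and
\[
\fint_V|\one_E-\alpha|^\kappa\,d\mu\ge2^{-\kappa}\min\{\alpha,1-\alpha\}.
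\]
Hence Lemma~\ref{l-bv}(iii) gives $\Sigma(V)\lesssim2^{m/\kappa}P(E,V)$ for
$V\in\mathcal G_m$. By \eqref{e-pack} and the disjointness of $\mathcal V_m$,
\[
\sum_{W\in\mathcal G}\Sigma(W)\osc_W\one_E
\lesssim\sum_{m\ge0}2^{-m}\sum_{V\in\mathcal V_m}\Sigma(V)
\lesssim\sum_{m\ge0}2^{-m(1-1/\kappa)}P(E)\lesssim P(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weak}]
Let $\mathcal S$ be any finite set of balls $W\in\cN$ with
$\osc_Wf>\lambda r_W^{1+\gamma}$, and let $\mathcal G$ be as in
Lemma~\ref{l-good}. By \eqref{e-good2}, Theorem~\ref{t-main} applies to the
measure which gives mass $\Sigma(W)$ to each $W\in\mathcal G$. Together with
\eqref{e-good1}, this yields
\[
\lambda\sum_{W\in\mathcal S}r_W^\gamma\mu(W)
\lesssim\lambda\sum_{W\in\mathcal G}r_W^\gamma\mu(W)
\le\sum_{W\in\mathcal G}\Sigma(W)\osc_Wf\lesssim|Df|(X).
\]
It remains to take the supremum over $\mathcal S$.
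\end{proof}

For $s\in\mathbb R$ and $p\in[1,\infty)$, define the oscillation Besov seminorm
\[
[f]_{s,p}:=\Big[\sum_{W\in\cN}\mu(W)\,r_W^{-sp}\,(\osc_Wf)^p\Big]^{1/p}.
\]
The next inequality is a metric-valued counterpart of \cite[Theorem 1.5]{cddd}.

\begin{corollary}\label{c-gn}
Let $q\in(1,\infty)$, $t\in(-\infty,1/q)$, and $\theta\in(0,1)$. Define $s$ and
$p$ by $s=1-\theta+\theta t$ and $1/p=1-\theta+\theta/q$. Then, for any metric
space $Y$ and any $f\in\BV(X;Y)$,
\[
[f]_{s,p}\lesssim\big(|Df|(X)\big)^{1-\theta}\,[f]_{t,q}^{\theta}.
\]
\end{corollary}

\begin{proof}
Let
\[
\gamma:=\frac{(t-1)q}{q-1}=\frac{(s-1)p}{p-1}.
\]
The condition $t<1/q$ says that $\gamma<-1$. Equip $\cN$ with the measure which
gives mass $r_W^\gamma\mu(W)$ to $W$, and let $b_W:=r_W^{-1-\gamma}\osc_Wf$. Then
$\|b\|_{L^p}=[f]_{s,p}$ and $\|b\|_{L^q}=[f]_{t,q}$, while
$\|b\|_{L^{1,\infty}}\lesssim|Df|(X)$ by Theorem~\ref{t-weak}. The claim follows
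from the interpolation inequality
$\|b\|_{L^p}\lesssim\|b\|_{L^{1,\infty}}^{1-\theta}\|b\|_{L^q}^\theta$.
\end{proof}

\section{Applications to Specific Spaces and Kernels}\label{s-ex}

All of the above results apply to $\mathbb R^n$ with any norm and the Lebesgue
measure. With the maximum norm, the balls are the cubes parallel to the axes, so
Theorem~\ref{t-main} covers all inequalities of the form
$\sum_Qa_Q\osc_Qf\le C|Df|(\mathbb R^n)$. The results also apply to Carnot groups
with their Carnot--Carath\'eodory metrics \cite{jer} and to complete connected
manifolds of nonnegative Ricci curvature \cite{bus}.

We close with a version of Theorem~\ref{t-main} for nonlocal functionals whose
kernels satisfy a Harnack condition.

\begin{theorem}\label{t-kernel}
Assume that $X$ is unbounded. Let $K$ be a nonnegative Borel function on
$\{(x,y)\in X\times X:x\ne y\}$, and let $H\ge1$ be such that
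\begin{equation}\label{e-harnack}
K(x,y)\le HK(x',y')\quad\text{whenever}\quad d(x,x')\le d(x,y)\ \text{ and }\
\frac1{12}\le\frac{d(x',y')}{d(x,y)}\le12.
\end{equation}
Suppose that, for any set $E$ of finite perimeter,
\[
\iint|\one_E(x)-\one_E(y)|K(x,y)\,d\mu(x)\,d\mu(y)\le AP(E).
\]
Then, for any metric space $Y$ and any $f\in\BV(X;Y)$,
\[
\iint d_Y(f(x),f(y))K(x,y)\,d\mu(x)\,d\mu(y)\lesssim H^2A\,|Df|(X).
\]
\end{theorem}

\begin{proof}
For $W\in\cN$, choose $z_W^*$ with $d(z_W,z_W^*)=3r_W$. Let
$W^*:=B(z_W^*,r_W)$ and $k_W:=K(z_W,z_W^*)$.

If $(x,y)\in W\times W^*$, then $r_W<d(x,y)<5r_W$, and \eqref{e-harnack} gives
$k_W\le HK(x,y)$. The sets $W\times W^*$ have bounded overlap,
$\mu(W^*)\sim\mu(W)$, and
\[
\osc_W\one_E\le2\fint_W\fint_{W^*}|\one_E(x)-\one_E(y)|\,d\mu(y)\,d\mu(x).
\]
Hence $\sum_Wk_W\mu(W)^2\osc_W\one_E\lesssim HA\,P(E)$. By
Theorem~\ref{t-main},
\begin{equation}\label{e-kw}
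\sum_{W\in\cN}k_W\,\mu(W)^2\osc_Wf\lesssim HA\,|Df|(X).
\end{equation}

Conversely, given $x\ne y$, choose $W\in\cN$ with $r_W/4<d(x,y)\le r_W/2$ and
$d(x,z_W)<r_W/4$. Then $x,y\in W$, and \eqref{e-harnack} gives
$K(x,y)\le Hk_W$. Thus $K\le H\sum_Wk_W\one_{W\times W}$, and the theorem follows
from \eqref{e-kw}.
\end{proof}

\end{document}
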